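\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Rem}[Prop]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\NO}{N^{O(1)}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\alg}{alg}
\DeclareMathOperator{\trans}{trans}
\DeclareMathOperator{\sz}{t}
\DeclareMathOperator{\hh}{h}

\begin{document}

\title{Counting algebraic relations on Pfaffian sets of any dimension}
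\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\R^n$ be a set of dimension $m$, definable in $\R_{\exp}$ or in the restricted Pfaffian structure. We study the points of $X$ that lie on a $k$-dimensional variety over $\Q$ of degree and log-height at most $T$. If $n\ge(k+1)(m+1)$, we prove that they all lie on one hypersurface of degree and log-height $\poly(T)$. It follows that only $\poly(T)$ of them lie outside the arcs of $X$ whose Zariski closure has dimension at most $k(m+1)+1$. This is the strong counting conjecture of Binyamini, Hirata-Kohno, Kawashima and Salant with a larger algebraic part. No compactness, analyticity or Diophantine hypothesis is placed on $X$.

We also show that lowering the threshold $(k+1)(m+1)$ by one in the case $k=m=1$ would produce two algebraically independent logarithms of primes.
\end{abstract}
\maketitle

\section{Introduction}

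\subsection{Synopsis}

The counting theorem of Pila and Wilkie \cite{PW} says that a definable set has few rational points outside its semialgebraic arcs. For sets definable in $\R_{\exp}$, Wilkie conjectured a bound polynomial in the log-height, and this was proved by Binyamini, Novikov and Zak \cite{BNZ}. Binyamini, Hirata-Kohno, Kawashima and Salant \cite{BHKS} recently proposed an extension from algebraic points to points of transcendence degree $k$. They proved a weak form of it, in which small balls are counted in place of points, for certain curves satisfying a Diophantine condition and for $k<\sqrt n-1$.

In this paper we count the points themselves, for every $k$ and on every set definable in $\R_{\exp}$ or in the restricted Pfaffian structure, whatever its dimension. The price is that we remove a larger algebraic part than the conjecture does.

The usual criteria for algebraic independence need lower bounds for auxiliary polynomials, and a general definable set provides none. It may lie extremely close to an algebraic variety, and the points being counted may cluster along its subsets at many different scales. Our proof uses only \emph{ratios} of values of polynomials and is insensitive to both phenomena.

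\subsection{Counting relations: conjectures and earlier results}

For a polynomial $P$ over $\Z$ put $\sz(P):=\deg P+\hh(P)$, where $\hh(P)$ is the logarithm of the largest modulus of a coefficient. For a pure-dimensional variety $V$ over $\Q$ put $\sz(V):=\deg V+\hh(V)$, where $\hh(V)$ is the log-height of the Chow form. For a definable set $X\subseteq\R^n$ let
\begin{align*}
X(k,T)&:=\{x\in X: x\in V\text{ for some $V$ over $\Q$ with }\dim V\le k,\ \sz(V)\le T\},\\
X^{\alg(k)}&:=\{x\in X:\dim_x(X\cap W)\ge1\text{ for some $W$ with }\dim W\le k+1\},
\end{align*}
where $W$ ranges over all algebraic subvarieties of $\C^n$. Put $X^{\trans(k)}:=X-X^{\alg(k)}$.

The strong conjecture \cite[Conjecture~1]{BHKS} concerns sets definable in a sharply o-minimal (\#o-minimal) structure with sharp derivatives. It asserts that
\begin{equation}\label{eq:conj}
\#X^{\trans(k)}(k,T)\le\poly_X(T)\qquad(k<n-\dim X).
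\end{equation}
The weak conjecture \cite[Conjecture~3]{BHKS} asks only for a cover by $\poly_X(T)$ balls of radius $e^{-T}$.

The case $k=0$ is the main theorem of \cite{BNZ}; see \cite{BCN} for a uniform version in $\R_{\exp}$. For $k\ge1$, \cite[Theorem~2]{BHKS} gives a bound polynomial in the log-height when the degree of $V$ is fixed. For growing degree, \cite[Theorem~4]{BHKS} proves the weak conjecture for $k<\sqrt n-1$ on compact trajectories of polynomial vector fields with the arithmetic $D$-property.

\subsection{Preliminaries}

We refer to \cite[\S2]{BNZ} for \#o-minimal structures, format, degree and sharp cell decomposition. We need to control determinants of matrices of derivatives, and so we strengthen the axiom of sharp derivatives.

A \emph{chain} on an open subset of $\R^j$ is a tuple $g=(g_1,\dots,g_b)$ of $C^1$ functions satisfying $\partial_ig_l=p_{il}(g)$ for some real polynomials $p_{il}$.

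\begin{Def}
A \#o-minimal structure has \emph{sharp chains} if the following holds for every function $f$ of format $\cF$ and degree $D$ on an open set $U\subseteq\R^j$. Up to a set of dimension $<j$, the set $U$ is a union of $\poly_\cF(D)$ open sets, on each of which $f$ belongs to a chain. The length of this chain and the formats of its members are $O_\cF(1)$. The degrees of its members and of the $p_{il}$ are $\poly_\cF(D)$.
\end{Def}

From now on we fix a \#o-minimal structure with sharp cell decomposition and sharp chains. The restricted Pfaffian structure $\R_{\mathrm{rPfaff}}$ is an example, by Lemma~\ref{lem:pfaff}.

\subsection{Main results}

In Theorems~\ref{thm:count}--\ref{thm:blocks}, $X\subseteq\R^n$ is a definable set of format $\cF$, degree $D$ and dimension at most $m$, where $1\le m\le n$. We take $0\le k\le n$ and $T\ge1$.

\begin{Thm}\label{thm:count}
We have
\[
\#X^{\trans(k(m+1))}(k,T)\le\poly_\cF(D,T).
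\]
\end{Thm}

This follows from an interpolation theorem, whose proof takes up most of the paper.

\begin{Thm}\label{thm:hyp}
Suppose that $n\ge n_0:=(k+1)(m+1)$, and choose any $n_0$ of the coordinates. There is a non-zero polynomial $P$ over $\Z$ in these coordinates which vanishes on $X(k,T)$ and satisfies $\sz(P)\le\poly_\cF(D,T)$.
\end{Thm}

The link between the two is a description of all of $X(k,T)$ by blocks.

\begin{Thm}\label{thm:blocks}
The set $X(k,T)$ is covered by $\poly_\cF(D,T)$ connected $C^1$ manifolds $Y\subseteq X$ of format $O_\cF(1)$ and degree $\poly_\cF(D,T)$. Each $Y$ lies in a variety over $\Q$ of dimension less than $(k+1)(\dim Y+1)$.
\end{Thm}

\begin{Cor}\label{cor:exp}
Theorems~\ref{thm:count} and~\ref{thm:hyp} hold for every set $X$ definable in $\R_{\exp}$, with $\poly_X(T)$ in place of $\poly_\cF(D,T)$.
\end{Cor}

\begin{Rem}
Theorem~\ref{thm:count} proves \eqref{eq:conj}, with the uniformity in format and degree proposed in \cite{BHKS}, whenever $X^{\alg(k)}=X^{\alg(k(m+1))}$. We do not prove \eqref{eq:conj} in general; \S\ref{sec:barrier} describes an obstacle to improving Theorem~\ref{thm:hyp}. We also do not know whether sharp derivatives can replace sharp chains, and we make no claim about non-Pfaffian trajectories.
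\end{Rem}

\subsection{Sketch of the proof of Theorem~\ref{thm:hyp}}

Take a large number $K\ge T$ and a fixed large power $N$ of $K$. There are about $\exp(N^{n_0+1})$ polynomials of degree and log-height $N$. We want two of them that agree on a proportion $N^{-O(1)}$ of a given finite set $S\subseteq X(k,T)$.

Given a set of polynomials, we try to pass to a subset whose values, on such a proportion of $S$, are closer together by a factor $e^{-\Lambda}$. The \emph{cost} is the logarithm of the factor by which the number of polynomials drops. For $\Lambda$ of polynomial size, Taylor expansion and the pigeonhole principle give cost about $\Lambda^{m+1}$, as in Waldschmidt's construction of auxiliary functions \cite{Wal}. Two further facts take us to $\Lambda=\infty$.

The first is arithmetic (\S\ref{sec:gap}). At a point $x\in X(k,T)$, those numbers $\log|P(x)/Q(x)|$ that exceed $1$ lie in $q$ intervals $[\lambda,K\lambda]$, where $K^q$ is about $N^{k+1}$. The gaps between these intervals can be crossed at no cost, however long they are.

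The second is a doubling estimate (\S\ref{sec:doubling}). Replacing $\Lambda$ by $K\Lambda$ multiplies the cost by little more than $K^{m+1}$. Here $\Lambda$ may be arbitrarily large and may vary arbitrarily from point to point. The total cost is therefore about $K^{q(m+1)}\approx N^{n_0}$, which is less than $N^{n_0+1}$.

The doubling estimate is a kind of Schwarz lemma. In the directions in which $S$ is thin at scale $e^{-\Lambda}$ we use Taylor expansions and count conditions with a determinant. In the other directions we show that smallness propagates from one part of $S$ to another (\S\ref{sec:prop}).

\subsection{Conventions}

From \S\ref{sec:gap} on, $K$ is a large integer and $N=K^\ell$ with $\ell$ a fixed positive integer. Implied constants, and the required size of $K$, may depend on the structure, on fixed parameters such as $\ell$ and the dimensions, and on the constants implied in the hypotheses. They never depend on $K$, on the finite sets that occur, on functions on those sets, or on real coefficients.

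A set or function is \emph{tame} if it has format $O(1)$ and degree $\NO$. Tameness is preserved by first-order constructions of bounded length, by unions and intersections of $\NO$ sets, and by definable choice. Any $\NO$ tame sets admit a compatible cylindrical decomposition into $\NO$ tame cells. See \cite[\S2]{BNZ}.

A subset of a non-empty finite set $S$ is \emph{large} if it has at least $N^{-O(1)}\#S$ elements. If $S$ is a union of $\NO$ subsets, then one of them is large.

A \emph{system} is a family of $\NO$ functions on a tame set, all of which are real polynomials of degree $\NO$ in the same $O(1)$ tame functions. The polynomials of degree $\NO$ in the members of a system are tame, and they form a space of dimension $\NO$.

A chain is \emph{tame} if it consists of $O(1)$ tame functions and the $p_{il}$ have degree $\NO$. For $\NO$ polynomials of degree $\NO$ in a tame chain, the derivatives up to order $\NO$ form a system.

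\section{Examples}

\subsection{The surface $(x,y,x^y,\dots,x^{y^s})$}

Let $k\ge1$ and $s\ge3k+1$, and consider
\[
X=\{(x,y,x^y,x^{y^2},\dots,x^{y^s}):x>0,\ y\in\R\}.
\]
We claim that all but $\poly_s(T)$ points of $X(k,T)$ have $x=1$ or have $y$ algebraic of degree at most $2k+1$.

The pieces $|\log x|,|y|\le M$ have format and degree independent of $M$, so we apply Theorem~\ref{thm:blocks} to them. Along an arc on which $y$ is constant, the Zariski closure has dimension $\dim_\Q\langle1,y,\dots,y^s\rangle$. Hence every open part of $X$ is Zariski dense, and there are no blocks of dimension two.

On an analytic arc with $y$ non-constant and $x\not\equiv1$, at least $s$ of the functions $y^i\log x$ are linearly independent over $\Q$ modulo constants. By Ax's theorem \cite{Ax} the Zariski closure of the arc has dimension at least $s>2k+1$. The one-dimensional blocks therefore consist of points of the two stated kinds.

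\subsection{Analytic subgroups}

Let $E\subseteq\R^n$ be a subspace of dimension $m$, and put $X=\exp(E)\subseteq\R_{>0}^n$. Suppose that the coordinates of each non-zero vector of $E$ span a $\Q$-space of dimension at least $(k+1)(m+1)$. By Ax's theorem each arc of $X$ has Zariski closure of dimension at least $k(m+1)+2$. Hence
\[
\#X(k,T)\le\poly_n(T),
\]
however well $E$ is approximated by rational subspaces.

For $m=1$ this is enough for the deduction in \cite[\S2.3]{BHKS} that the transcendence degree of $\Q(e^{x_iy_j})$ tends to infinity with the lengths of the linearly independent real tuples $(x_i)$ and $(y_j)$. An explicit bound of that kind is given by Massold \cite{Mas}, using unlikely intersections.

\subsection{The threshold in Theorem~\ref{thm:hyp}}\label{sec:barrier}

It is not known whether any two logarithms of algebraic numbers are algebraically independent.

\begin{Prop}
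Suppose that for $k=m=1$ Theorem~\ref{thm:hyp} holds in $\R_{\mathrm{rPfaff}}$ with $3$ in place of $n_0=4$. Then $\log2$ and $\log p$ are algebraically independent for some prime $p$.
\end{Prop}

\begin{proof}
Otherwise each $\log p$ is algebraic over $\Q(\log2)$. Let
\[
X=\{(\log2,u,\log u):1\le u\le2\},
\]
and fix $s$ odd primes $p_i$. There are $A^s$ numbers $u=2^{a_0}\prod p_i^{a_i}\in[1,2)$ with $a_0\in\Z$ and $0\le a_i<A$ for $i\ge1$. They give points of $X(1,O_s(A))$.

So some $P\ne0$ of degree $\poly_X(O_s(A))$ vanishes at all these points. The function $P(\log2,u,\log u)$ is not identically zero, so it has $\poly(\deg P)$ zeros. For $s$ large and $A\to\infty$ this is a contradiction.
\end{proof}

\section{A Gap Criterion for Points of Low Transcendence Degree}\label{sec:gap}

\subsection{Counting values}

Our only arithmetic input is the following consequence of a theorem of Nesterenko, which is also used in \cite{BHKS}.

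\begin{Lem}\label{lem:nest}
Let $x\in\C^n$ lie on a variety $V$ over $\Q$ with $\dim V\le k$ and $\sz(V)\le T$. Let $d\ge T$ be an integer, large in terms of $n$. Then the polynomials over $\Z$ of degree and log-height at most $d$ take at most $\exp(O_n(Td^{k+1}))$ values at $x$.
\end{Lem}

\begin{proof}
Let $\mathfrak p\subseteq\Z[X_0,\dots,X_n]$ be the homogeneous prime ideal of a $\Q$-component of $V$ through $x$. Then $\sz(\mathfrak p)=O_n(T)$ by \cite[Chapter~3, Proposition~4.7]{NP}. By \cite[Theorem~3]{Nes}, the forms of degree $d$ and height at most $e^d$ have at most
\[
\exp\Big(6^{k+1}\big((n^2+n+3)\deg\mathfrak p+\hh(\mathfrak p)\big)d^{k+1}\Big)
\]
residues modulo $\mathfrak p$, provided that $e^d\ge C_n\,d\,\sz(\mathfrak p)^3$. The value at $x$ depends only on the residue.
\end{proof}

\subsection{The criterion}

Let $\cD$ be the set of polynomials in $\Z[x_1,\dots,x_n]$ of degree and log-height at most $N$. Put
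\[
\Sigma_x:=\{\log|P(x)/Q(x)|:P,Q\in\cD,\ P(x)Q(x)\ne0\}.
\]
The next statement is an archimedean analogue of Abhyankar's bound for the rational rank of a valuation.

\begin{Prop}\label{prop:gap}
Let $x$ be as in Lemma~\ref{lem:nest} with $T\le K$, and put $q:=(\ell+1)(k+1)+2$. There are no $\lambda_1,\dots,\lambda_q\in\Sigma_x$ with $\lambda_1\ge1$ and $\lambda_{i+1}\ge K\lambda_i$ for all $i$.
\end{Prop}

\begin{proof}
Suppose that $\lambda_i=\log|P_i(x)/Q_i(x)|$ is such a sequence. Consider the $K^q$ polynomials
\[
\prod_{i=1}^qP_i^{a_i}Q_i^{K-a_i},\qquad 0\le a_i<K.
\]
By induction $\lambda_i-(K-1)\sum_{j<i}\lambda_j\ge1$. So the values of these polynomials at $x$ are non-zero, and any two differ in modulus by a factor at least $e>2$. The $2^{K^q}$ subset sums therefore have distinct values at $x$. They have degree and log-height $O(KN)$, so Lemma~\ref{lem:nest} gives
\[
K^q=O\big(K(KN)^{k+1}\big)=O(K^{q-1}).
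\]
This is false for large $K$.
\end{proof}

\section{Propagation of Smallness}\label{sec:prop}

\subsection{Statement of the proposition}

Throughout this section $C$ is a tame set of dimension at most $j$, and $f=(f_l)$ is a system on $C$ with $|f_l|\le1$. We are given a non-empty finite set $S$ and a map $\pi:S\to C$.

\begin{Prop}\label{prop:dich}
Let $\e:S\to(0,e^{-K}]$ be any function, and let $\tau,\eta\ge N^{-O(1)}$. There is a large subset $S'\subseteq S$ for which one of the following holds.
\begin{enumerate}[leftmargin=2.5em]
\item[\textup{(P)}] For each $F$ in the span of $f$ with $|F|\le1$ on $C$, there is a set $E_F\subseteq S'$ with $\#E_F\le\eta\,\#S'$ such that
\[
|F(\pi(x))|\le\e(x)^a\quad\Longrightarrow\quad|F(\pi(x'))|\le\e(x')^{a-\tau}
\]
whenever $x\in S'-E_F$, $x'\in S'$, $\e(x)\le\e(x')$ and $0\le a\le1$.
\item[\textup{(T)}] There are a tame set $C'$ of dimension $<j$, a positive integer $r=\NO$, a system $(f_{l,p})$ on $C'$ with $|f_{l,p}|\le1$, and maps $\pi':S'\to C'$ and $y:S'\to\R$, such that on $S'$
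\[
|y|\le\min(e^{-2},\e^{1/r}),\qquad\Big|f_l\circ\pi-\sum_{0\le p<r}(f_{l,p}\circ\pi')\,y^p\Big|\le\e.
\]
\end{enumerate}
If $j\ge1$ and $\log(1/\e)\le\NO$ on $S$, then \textup{(T)} can be arranged.
\end{Prop}

Thus either smallness propagates, or one dimension of $C$ can be traded for a Taylor variable.

\subsection{A parametrization}

The number of charts in the parametrization lemma of \cite{BNZ} grows with $\log(1/\e)$, which we cannot bound. We use the following variant, proved by the same method; see also \cite{BN}. Write $\bu:=u_1\cdots u_j$, and likewise $\bv$ for the product of the coordinates of $v$.

\begin{Lem}\label{lem:param}
Let $j\ge1$, and let $r$ and $1/\nu$ be positive integers of size $\NO$. Suppose that $\pi$ maps no large subset of $S$ into a tame subset of $C$ of dimension $<j$. Then there are a tame map $\phi:(0,1)^j\to C$, a large set $S'\subseteq S$ with $\pi(S')\subseteq\phi((0,\frac34]^j)$, and $1\le B\le\NO$, as follows. The functions $F_l:=f_l\circ\phi$ are polynomials of degree $\NO$ in a tame chain, and
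\begin{equation}\label{eq:param}
|\partial_iF_l|\le B,\qquad u^\alpha|\partial^\alpha F_l|\le(B\bu^{-\nu})^{|\alpha|}\quad(|\alpha|\le r).
\end{equation}
\end{Lem}

\begin{proof}
We perform $O(1)$ cell decompositions. Each time we keep one cell that carries a large subset of $S$, and by hypothesis it has full dimension. By sharp chains, we may assume in the same way that the components of each change of variables belong to a tame chain. The chain rule then shows that the $F_l$ remain polynomials in a tame chain. We begin by identifying a cell of $C$ with an open subset of $(0,1)^j$ on which the functions generating $f$ belong to a tame chain.

Put $\kappa=\nu/j$. We treat the variables from last to first. Suppose that the $F_l$ are functions of $(w,z,v)\in U\times(0,1)^{j-i}$, where $U\subseteq(0,1)^i$ is open and $z$ is its last coordinate. Suppose that, with $\nu'=(j-i)\kappa$,
\[
|\partial_{v_p}F_l|\le B,\qquad v^\alpha|\partial_v^\alpha F_l|\le(B\bv^{-\nu'})^{|\alpha|}\quad(|\alpha|\le r).
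\]
Changes of the variables $(w,z)$ preserve these bounds. We extend the bounds to $z$.

\emph{First derivatives.} Let $M(w,z)=\sup_{l,v}|\partial_zF_l|$. By Lemma~\ref{lem:integral}, $M$ is finite off a set of smaller dimension. On a cell, choose an index $l$ and a tame $C^1$ map $v(w,z)$ at which $|\partial_zF_l|\ge M/2$. On a smaller cell, let $\zeta$ be the function with largest $|\partial_z\zeta|$ among
\[
z,\qquad v_p(w,z),\qquad F_l(w,z,v(w,z)).
\]
Then $|\zeta|\le1$, $|\partial_z\zeta|\ge1$ and $M\le O(B)|\partial_z\zeta|$. Replacing $z$ by $\zeta$, we get $M\le O(B)$.

\emph{Higher derivatives.} For $0\le p\le r$ put
\[
M_p(w,z)=\sup_{l,\ v,\ |\alpha|\le r-p}(\bv^{\nu'}/B)^{p+|\alpha|}\,\bv^{p\kappa}\,v^\alpha|\partial_v^\alpha\partial_z^pF_l|.
\]
Then $M_0\le1$. Pass to a cell on which each $M_p$ is monotone in $z$ or identically infinite. Rescale $z$ affinely, depending on $w$, so that it ranges over $(0,\frac32)$ and a large subset of $S$ has $z\le\frac34$. The first derivatives remain $O(B)$.

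For $p+1+|\alpha|\le r$ consider
\[
G=(\bv^{\nu'}/B)^{p+1+|\alpha|}\,\bv^{(p+1)\kappa}\,v^\alpha\partial_v^\alpha\partial_z^pF_l.
\]
We have $|G|\le M_p$ and $|v_h\partial_{v_h}G|\le O(r)\bv^\kappa M_p$ for each $h$. The supremum of $|\partial_zG|$ over $l,v,\alpha$ is $M_{p+1}$. By Lemma~\ref{lem:integral} there is $B_1=\NO$ such that, for every $w$ and every interval $J$,
\[
\int_JM_{p+1}\,dz\le B_1\sup_JM_p.
\]
By monotonicity and induction on $p$, we get $M_p\le(B_1/\varrho)^p$ at distance more than $p\varrho$ from the ends of $(0,\frac32)$. For $z<1$ take $\varrho=z/(2r+2)$. This gives the required bounds in the variables $(z,v)$, with exponent $\nu'+\kappa$ and a larger $B$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:dich}}

If $j=0$, take $S'$ on which $\pi$ is constant. Then (P) holds. So let $j\ge1$. Add the constant $1$ to $f$, and then add an Auerbach basis of the span of $f$ for the supremum norm. Let $L=\NO$ be its length. A function $F$ in the span with $|F|\le1$ then has coordinate vector $\xi\in[-1,1]^L$.

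\subsubsection{Three ways to obtain \textup{(T)}}

First, if $\pi$ maps a large subset into a tame set of dimension $<j$, then (T) holds with $y=0$. So we may apply Lemma~\ref{lem:param}, with $r$ and $\nu$ to be chosen. We regard the points of $S'$ as points $u\in(0,\frac34]^j$.

Second, suppose that $u_i<\e^2$ on a large subset. Replace $u_i$ by a positive constant smaller than all its values on that subset. This changes $F_l$ by at most $B\e^2\le\e$, so (T) holds with $y=0$. We may therefore assume that
\begin{equation}\label{eq:ulow}
u_i\ge\e^2\qquad(1\le i\le j).
\end{equation}

Third, put $\omega(u)=\bu^\nu/(4B)$. Suppose that there are an index $i$ and a tame set $C'\subseteq(0,1)^j$ of dimension $<j$ such that, on a large subset,
\begin{equation}\label{eq:near}
u=u'+y\,\omega(u')u'_i\,\mathbf e_i,\qquad u'\in C',\qquad|y|\le\min(e^{-2},\e^{1/r}).
\end{equation}
Then (T) holds with $f_{l,p}=(\omega u_i)^p\partial_i^pF_l/p!$. Indeed \eqref{eq:param} bounds these functions by $1$ and the Taylor remainder by $|y|^r$.

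\subsubsection{Moderately small $\e$}

Suppose that $\log(1/\e)\le H$ for an integer $H=\NO$. Take $r=H$ and $\nu=1/(2jH)$. The geometric progression of ratio $1+1/(200B)$ has $\NO$ terms in $[e^{-2H},1)$. Let $u'$ be obtained from $u$ by rounding $u_j$ up to a term of this progression. By \eqref{eq:ulow} we have $\omega(u')\ge1/(4eB)$, so \eqref{eq:near} holds. This proves the last assertion of the proposition.

\subsubsection{Choice of a cell}

In general, choose an integer $1/\delta=\NO$ with $\delta\le\tau/(11L)$. Take
\[
r=6L/\delta,\qquad\nu=\delta/(32j).
\]
By the previous step we may assume that $\e\le\exp(-N^c)$, for a constant $c$ as large as we wish. None of the factors of size $\exp(\NO)$ below depends on $c$, so we may take each of them to be less than $\e^{-\delta/16}$. In particular, by \eqref{eq:ulow},
\begin{equation}\label{eq:absorb}
16B\bu^{-\nu}\le\e^{-\delta/8}.
\end{equation}

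We now treat $\e$ as an independent variable. For $F$ with coordinate vector $\xi\in\R^L$, put
\[
D_\alpha=\e^{\delta|\alpha|}u^\alpha\partial^\alpha F,\qquad G_p(\xi)=\e^2|\xi|^2+\sum_{|\alpha|\le p}D_\alpha^2.
\]
These quadratic forms increase with $p$. For $p\le r$ their eigenvalues at our points lie in $[\e^2,\e^{-1}]$. So at each point some $p<2L/\delta$ satisfies
\begin{equation}\label{eq:stable}
\det G_{p+1}\le\e^{-2\delta}\det G_p,
\end{equation}
and then $G_{p+1}\le\e^{-2\delta}G_p$. Fix $p$ on a large subset and write $G=G_p$.

The coefficients of the characteristic polynomial of $G$ are polynomials in a tame chain, in $u$ and in $\e^\delta$. They are therefore tame. So are the eigenvalues $\mu_1\ge\dots\ge\mu_L$, as one sees from a cell decomposition compatible with the zeros of that polynomial and its derivatives.

Take a cylindrical decomposition of $(\e,u)$-space, with $\e$ as first coordinate. We find a tame cell $\Delta$, containing the points of a large set $S'$, on which:
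\begin{itemize}
\item $\e\le\exp(-N^c)$, and \eqref{eq:ulow} and \eqref{eq:stable} hold;
\item $\e^{2\gamma_l+2\delta}\le\mu_l\le\e^{2\gamma_l}$ for constants $\gamma_l\in\delta\Z\cap[-1,1]$;
\item each inequality $\mu_l\ge2\mu_{l+1}$ holds everywhere or nowhere.
\end{itemize}
Call $l$ a \emph{break} if this last inequality holds or if $l=L$.

\subsubsection{From values to jets}

Fix $F$ in the span with $|F|\le1$. Let $Z_i$ be the set of $u$ at which the sign of some $\partial^\alpha F$ with $|\alpha|\le p$ is not locally constant in the direction $\mathbf e_i$. It is tame and has dimension $<j$. Put $\rho=\e^{\delta/2}$. Let $E_F$ be the set of points of $S'$ for which one of the segments $\{u+su_i\mathbf e_i:|s|\le\rho\}$ meets the corresponding $Z_i$.

If $\#E_F>\eta\,\#S'$ for some $F$, then by \eqref{eq:absorb} we have \eqref{eq:near} with $C'=Z_i$ for some $i$ and $|y|\le\e^{\delta/4}$. Then (T) holds. So assume that $\#E_F\le\eta\,\#S'$ for every $F$. We prove (P).

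At a point outside $E_F$, and for $|\alpha|<p$, consider
\[
g(s)=\e^{\delta|\alpha|}u^\alpha(\partial^\alpha F)(u+su_i\mathbf e_i),\qquad|s|\le\rho.
\]
Both $g$ and $g'$ have constant sign, so $|g|\le|D_\alpha|$ on one half of the interval. By \eqref{eq:param} and \eqref{eq:absorb}, $g$ differs from its Taylor polynomial of degree $<4L/\delta$ by at most $L\e^{-3L/4}\e^{2L}\le\e$. Markov's inequality for this polynomial gives
\[
|D_{\alpha+\mathbf e_i}|=\e^\delta|g'(0)|\le2r^2\e^{\delta/2}(|D_\alpha|+\e)\le\max(|D_\alpha|,\e).
\]
Hence $|D_\alpha|\le\max(|F|,\e)$ for all $|\alpha|\le p$. If $|F|\le\e^a$ at this point and $0\le a\le1$, it follows that
\begin{equation}\label{eq:start}
G(\xi)\le\e^{2a-\delta}.
\end{equation}

\subsubsection{Transport of jets}

Let $x,x'$ be as in (P), with \eqref{eq:start} holding at $x$. Join them in $\Delta$ by the image of a segment under the standard homeomorphism from a cube. This path is tame, and $\e$ is non-decreasing along it. Put
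\[
v=\dot\e/\e+\sum_i|\dot u_i|/u_i.
\]
Each $u_i$ has $\NO$ intervals of monotonicity, and $\e^{2\delta}\le u_i^\delta$. Therefore
\begin{equation}\label{eq:length}
\int\e^{2\delta}v\le\NO.
\end{equation}
We have $u_i\partial_iD_\alpha=\alpha_iD_\alpha+\e^{-\delta}D_{\alpha+\mathbf e_i}$ and $G_{p+1}\le\e^{-2\delta}G$. It follows that, as quadratic forms,
\[
-\e^{-3\delta}v\,G\le\dot G\le\e^{-3\delta}v\,G.
\]
In an orthonormal eigenbasis this gives $|\dot G_{hh'}|\le\e^{-3\delta}v\sqrt{\mu_h\mu_{h'}}$.

For a break $l$, let $\Xi_l$ be the length of the projection of $\xi$ on the first $l$ eigenvectors. The formula for the derivative of a spectral projection reads
\[
(\Xi_l^2)^{\textstyle\cdot}=2\sum_{h\le l<h'}\frac{\dot G_{hh'}}{\mu_h-\mu_{h'}}\,\xi_h\xi_{h'},
\]
with coordinates taken in the eigenbasis. Here $\mu_h-\mu_{h'}\ge\mu_h/2$ and $|\xi_h|\le\Xi_l$. If $l'$ is the first break with $l'\ge h'$, then $\mu_{h'}\le2^L\mu_{l'}$ and $|\xi_{h'}|\le\Xi_{l'}$. So, almost everywhere,
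\begin{equation}\label{eq:triangular}
|\dot\Xi_l|\le\e^{-5\delta}v\max_{\text{breaks }l'>l}\e^{\gamma_{l'}-\gamma_l}\,\Xi_{l'}.
\end{equation}

We claim that along the whole path, for each break $l$,
\[
\Xi_l\le\e^{a_l},\qquad a_l:=a-\gamma_l-10\delta(L-l+1).
\]
We use downward induction on $l$. If $a_l\le-\delta$, the claim follows from $\Xi_l\le\sqrt L$. Suppose that $a_l>-\delta$. At the initial point, \eqref{eq:start} and $\mu_l\Xi_l^2\le G(\xi)$ give $\Xi_l\le\e^{a_l+8\delta}$. By \eqref{eq:triangular} and induction, $|\dot\Xi_l|\le\e^{a_l+5\delta}v$; for $l=L$ this is clear because $\Xi_L$ is constant. Since $\e$ is non-decreasing, \eqref{eq:length} gives at every later point
\[
\Xi_l\le\e^{a_l+8\delta}+\NO\e^{a_l+3\delta}\le\e^{a_l}.
\]
This proves the claim. At $x'$ we conclude that
\[
F^2\le G(\xi)\le2^L\sum_{\text{breaks }l}\mu_l\Xi_l^2\le\e^{2a-22L\delta}\le\e^{2(a-\tau)}.
\]
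Thus (P) holds.\qed

\section{Construction of Small Polynomials by Doubling}\label{sec:doubling}

\subsection{Statement of the proposition}

Let $X\subseteq\R^n$ be tame of dimension at most $m$, where $m\ge1$. Fix a finite set $S\subseteq X$ and a finite set $\cP$ of real polynomials of degree at most $N$. For non-empty $\cQ\subseteq\cP$ put
\[
\osc_\cQ(x):=\max_{P,P'\in\cQ}|P(x)-P'(x)|.
\]

\begin{Def}
A function $\e:S\to(0,1)$ has \emph{cost at most $c$} if the following holds. For all non-empty $S_1\subseteq S$ and $\cQ\subseteq\cP$, there is $\cQ'\subseteq\cQ$ with $\#\cQ'\ge e^{-c}\#\cQ$ such that $\osc_{\cQ'}\le\e\cdot\osc_\cQ$ on a large subset of $S_1$.
\end{Def}

\begin{Prop}\label{prop:double}
Put $\Lambda_0=K^{m+3}$ and fix $0<\sigma\le1$.
\begin{enumerate}
\item The constant function $e^{-\Lambda_0}$ has cost at most $3\Lambda_0^{m+1}$.
\item If $\e:S\to(0,e^{-\Lambda_0}]$ has cost at most $c$, then $\e^K$ has cost at most $K^{m+1+\sigma}c$.
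\end{enumerate}
\end{Prop}

Applying the hypothesis of (2) $K$ times in a row would leave only a proportion $N^{-O(K)}$ of the points. The content of (2) is that a proportion $N^{-O(1)}$ survives.

\subsection{Normalization}

Put $L_0=\binom{N+n}{n}$. A \emph{frame} of $\cQ$ is a basis $(Q_l)$ of the span of the difference set $\cQ-\cQ$, chosen within $\cQ-\cQ$ so as to maximize the volume it spans. By Cramer's rule, every element of $\cQ-\cQ$ has coordinates in $[-1,1]$ in a frame. Hence
\[
\max_l|Q_l|\le\osc_\cQ\le L_0\max_l|Q_l|.
\]

Fix $S_1$ and $\cQ$ for the rest of this section. If $\osc_\cQ$ vanishes on half of $S_1$, there is nothing to prove. Otherwise, after reordering a frame and passing to a large subset, we may assume that $S_1$ lies in
\[
C_0:=\{x\in X:Q_1(x)\ne0,\ |Q_l(x)|\le|Q_1(x)|\text{ for all }l\}.
\]
The functions $f_l:=Q_l/Q_1$ form a system on $C_0$ with $|f_l|\le1$.

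\subsection{Proof of the first part}

Let $\e=e^{-\Lambda_0}$. Apply case (T) of Proposition~\ref{prop:dich} $m$ times, with precision $\e^2$. The last set $C'$ is finite, and we keep one of its points.

On a large subset we obtain functions $y_1,\dots,y_m$ with $|y_p|\le e^{-2}$, such that
\[
|Q/Q_1-\hat Q(y)|\le\NO\e^2\qquad(Q\in\cQ-\cQ).
\]
Here $\hat Q$ is a polynomial that depends linearly on $Q$ and has constant coefficients in $[-L_0,L_0]$. After truncation it has degree $<\Lambda_0$ in each variable.

Divide the cube of coefficients into at most $\exp(3\Lambda_0^{m+1})$ cubes of side $\e^2$. Fix $P_0\in\cQ$, and sort the $P\in\cQ$ by the cube that contains $\widehat{P-P_0}$. The largest class is the required $\cQ'$.\qed

\subsection{Proof of the second part}

Put
\[
K'=K+2,\qquad M=K^{\sigma/(2m)},\qquad s=\lfloor8K'^{\,m+1}M^m\rfloor+1\le K^{m+1+\sigma}.
\]

\subsubsection{Models}

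A \emph{model of type} $(\beta_1,\dots,\beta_i)$, where $0\le i\le m$ and the $\beta_p$ are positive integers of size $\NO$, consists of:
\begin{itemize}
\item a large set $S'\subseteq S_1$ and a tame set $C$ of dimension at most $m-i$;
\item maps $\pi:S'\to C$ and $y=(y_1,\dots,y_i):S'\to\R^i$;
\item a system $(g_{l,\alpha})$ on $C$, bounded by $\NO$.
\end{itemize}
We require that on $S'$
\begin{equation}\label{eq:model}
|y_p|\le\e^{1/\beta_p}\le1/e,\qquad\Big|f_l-\sum_\alpha(g_{l,\alpha}\circ\pi)\,y^\alpha\Big|\le\NO\e^{K'}.
\end{equation}
Terms with some $\alpha_p\ge K'\beta_p$ are negligible, and we always delete them. The system $f$ on $C_0$ is a model of empty type.

We shall show that, given a model, either the desired $\cQ'$ exists or there is a model of one of the types
\begin{equation}\label{eq:moves}
(\beta_1,\dots,\beta_i,\beta_{i+1}),\qquad(\beta_1,\dots,\beta_{p-1},\beta'_p)\text{ with }\beta'_p\le\beta_p/\sqrt M.
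\end{equation}
This suffices. An entry has size $\NO$ when it is created, so it can be reduced only $O(1)$ times while the earlier entries stay fixed. By downward induction on $p$, only $O(1)$ consecutive moves can leave the first $p$ entries unchanged. Taking $p=0$, the process stops after $O(1)$ moves, and all implied constants remain bounded.

So fix a model. Let $\mathcal V$ be the space of polynomials in $y$ of degree $<K'\beta_p$ in each $y_p$, with the monomials as an orthonormal basis. Put
\[
R=\dim\mathcal V,\qquad b_p=\lceil\beta_p/M\rceil,\qquad b=b_1\cdots b_i.
\]
Then
\begin{equation}\label{eq:Rb}
K'R/b\le K'^{\,m+1}M^m.
\end{equation}
By linearity, \eqref{eq:model} assigns to each $Q\in\cQ-\cQ$ and $t\in C$ a polynomial $\hat Q(t;\cdot)\in\mathcal V$. Its coefficients are at most $\NO$, and $\hat Q(\pi;y)$ is within $\NO\e^{K'}$ of $Q/Q_1$ on $S'$.

\subsubsection{Applying the dichotomy}

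Let $\mathcal B$ be the space of functions on $C$ that are polynomials of degree at most $2R$ in the $g_{l,\alpha}$. It is spanned by a system bounded by $1$ which includes the $g_{l,\alpha}$ divided by a constant $\NO$. Apply Proposition~\ref{prop:dich} to this system, with $j=m-i$, the function $\e^{2K'R}$, and
\[
\tau=1/(8K'R),\qquad\eta=\eta_0/(4R).
\]
The number $\eta_0=N^{-O(1)}$ is specified in the next step.

Suppose that (T) holds, with some $r$. On a large subset $\beta_{i+1}:=\min(r,\lfloor\log(1/\e)\rfloor)$ is constant. Substituting the expansions of the $g_{l,\alpha}$ in \eqref{eq:model} gives a model of the first type in \eqref{eq:moves}. So we may assume that (P) holds on $S'$.

\subsubsection{A decreasing sequence of sets of polynomials}

Order $S'$ by the value of $\e$. Choose subsets $S^1,\dots,S^s$, not necessarily disjoint, each of size at least $\#S'/s$, with $\max_{S^a}\e\le\min_{S^{a+1}}\e$. We construct $\cQ=\cQ_0\supseteq\cQ_1\supseteq\dots\supseteq\cQ_s$ with $\#\cQ_a\ge e^{-ac}\#\cQ$.

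If $\osc_{\cQ_{a-1}}\le\e^K\osc_\cQ$ on half of $S^a$, then $\cQ'=\cQ_{a-1}$ is as desired. Otherwise apply the hypothesis on $\e$ to $\cQ_{a-1}$ and the part of $S^a$ where this inequality fails. We obtain $\cQ_a$. We also obtain a set $J_a\subseteq S^a$, and a member $Q_a^*$ of a frame of $\cQ_{a-1}$, such that on $J_a$
\begin{equation}\label{eq:drop}
|Q_a^*|\ge\e^K|Q_1|/L_0,\qquad\osc_{\cQ_a}\le L_0\,\e\,|Q_a^*|.
\end{equation}
We have $\#J_a\ge\eta_0\#S'$, where $\eta_0$ depends only on $s$, $L_0$ and the proportion in the hypothesis on $\e$.

Let $\cT_a$ be the union of the chosen frames of $\cQ_a,\dots,\cQ_s$. Then $\cT_a\subseteq\cQ_a-\cQ_a$, $\cT_a\subseteq\cT_{a-1}$ and $Q_a^*\in\cT_{a-1}$. For $t\in C$ and $0<\theta<1$, let $Z^a(t,\theta)$ be the set of $y\in\R^i$ satisfying
\[
|y_p|\le\theta^{1/\beta_p},\qquad|\hat Q_a^*(t;y)|\ge\theta^{K+1},\qquad\max_{Q\in\cT_a}|\hat Q(t;y)|\le\theta^{3/4}|\hat Q_a^*(t;y)|.
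\]
This is a tame family. By \eqref{eq:drop},
\begin{equation}\label{eq:inZ}
y(x)\in Z^a(\pi(x),\theta)\qquad\text{for }x\in J_a,\ \ \e(x)\le\theta\le2\e(x).
\end{equation}

Put $Z_1=Z^a(t,\theta)$. Let $Z_{p+1}$ be the set of $(y_{p+1},\dots,y_i)$ over which the fibre of $Z_p$ is non-empty and, if $b_p\ge2$, has measure at least $\theta^{1/(8mb_p)}$. Call $Z^a(t,\theta)$ \emph{fat} if $Z_{i+1}\ne\emptyset$. Call $x\in J_a$ \emph{good} if $Z^a(\pi(x),\theta)$ is fat for some $\theta\in[\e(x),2\e(x)]$.

\subsubsection{Few good points give a better model}

Suppose that half of the points of some $J_a$ are not good. By \eqref{eq:inZ} there are an index $p$ with $b_p\ge2$ and a large subset of $J_a$ on which
\[
(y_p,\dots,y_i)\in Z_p,\qquad(y_{p+1},\dots,y_i)\notin Z_{p+1}
\]
for a set of $\theta\in[\e,2\e]$ of measure at least $\e/m$.

Apply Lemma~\ref{lem:centres} with $w=(t,y_{p+1},\dots,y_i)$. We get a tame set $\Theta$ with finite fibres $\Theta_w$. Each of our points has some $z\in\Theta_w$ with $|y_p-z|\le\NO\e^{1/(8mb_p)}$. Put
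\[
y'_p=2(y_p-z),\qquad\beta'_p=16mb_p\le32m\beta_p/M\le\beta_p/\sqrt M.
\]
Since $\e^{1/\beta_p'}\le e^{-\sqrt M}$, we have $|y'_p|\le\e^{1/\beta'_p}$ and $|z|\le\frac12$.

Let $C'$ be the set of $(t,y_{p+1},\dots,y_i,z)\in\Theta$ with $t\in C$ and all the other coordinates in $[-\frac12,\frac12]$. It has dimension at most $m-p$. Substitute $y_p=z+y'_p/2$ in \eqref{eq:model}, and expand in $y_1,\dots,y_{p-1},y_p'$. The coefficients form a system on $C'$. They are bounded by $\NO$, because $\sum_{d\ge h}\binom dh2^{-d}=2$. This is a model of the second type in \eqref{eq:moves}.

It remains to rule out the case where more than half of every $J_a$ is good.

\subsubsection{A determinant drops at each good point}

Write $[\,\cdot\,]$ for truncation to $\mathcal V$. Define the symmetric matrices
\[
H_a(t)=B^{-2}\sum_{Q\in\cT_a}\ \sum_{y^\alpha\in\mathcal V}[y^\alpha\hat Q]\,[y^\alpha\hat Q]^{\mathsf T},
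\]
where $B=\NO$ is chosen so that $\operatorname{tr}H_0\le1$ on $C$. Then $H_0\ge H_1\ge\dots\ge H_s\ge0$. Put
\[
\Phi_a(t,\theta)=\det\big(H_a(t)+\theta^{2K'}I\big)=\sum_{h=0}^R\theta^{2K'(R-h)}\chi_{a,h}(t).
\]
The coefficients satisfy $\chi_{a,h}\in\mathcal B$, $0\le\chi_{a,h}\le1$ and $\chi_{a,0}=1$.

Let $x\in J_a$ be good, with $Z=Z^a(t,\theta)$ fat and $t=\pi(x)$. We claim that
\begin{equation}\label{eq:det}
\Phi_a(t,\theta)\le\theta^{2b/3}\,\Phi_{a-1}(t,\theta).
\end{equation}

Let $A(y)$ be a polynomial of degree $<b_p$ in each $y_p$, and let $|A|$ be the largest modulus of its coefficients. If $b_p\ge2$, put $\rho=\theta^{1/(8mb_p)}$, so that $\rho\le2e^{-M/(16m)}$. A subset of $[-1,1]$ of measure $\rho$ contains $b_p$ points at mutual distances at least $\rho/b_p$. By Lagrange interpolation, the coefficients of a polynomial of degree $<b_p$ in one variable exceed its maximum at these points by a factor at most
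\[
b_p(2b_p/\rho)^{b_p-1}\le\rho^{-2b_p}=\theta^{-1/(4m)}.
\]
Choosing $y_i,\dots,y_1$ in turn, we find $y\in Z$ with $|A(y)|\ge\theta^{1/4}|A|$.

Define a norm on $\mathcal V$ by $\|V\|_a^2=V^{\mathsf T}(H_a+\theta^{2K'}I)^{-1}V$. It is the least Euclidean norm of the coefficients in a representation of $V$ as a combination of the vectors $[y^\alpha\hat Q]/B$ with $Q\in\cT_a$ and the vectors $\theta^{K'}y^\alpha$.

Take $V=[A\hat Q_a^*]$. Since $Q_a^*\in\cT_{a-1}$, we have $\|V\|_{a-1}\le\NO|A|$. Now evaluate at the point $y\in Z$ found above. Truncated monomials are at most $\theta^{K'}\le\theta|\hat Q_a^*(t;y)|$ there, so
\[
\tfrac12\theta^{1/4}|A|\,|\hat Q_a^*(t;y)|\le|V(y)|\le\NO\|V\|_a\,\theta^{3/4}|\hat Q_a^*(t;y)|.
\]
Thus $A\mapsto V$ is injective, and $\|V\|_a\ge\theta^{-1/3}\|V\|_{a-1}$ on its image, which has dimension $b$. Also $\|\cdot\|_a\ge\|\cdot\|_{a-1}$ on all of $\mathcal V$. The min-max principle gives \eqref{eq:det}.

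\subsubsection{Adding up the drops}

For $x\in S'$ define $\Psi_a(x)\in[0,2K'R]$ by
\[
\e(x)^{\Psi_a(x)}=\max_h\ \e(x)^{2K'(R-h)}\chi_{a,h}(\pi(x)).
\]
For $\theta\in[\e,2\e]$ we have $\e^{\Psi_a}\le\Phi_a\le(R+1)4^{K'R}\e^{\Psi_a}$. By \eqref{eq:Rb} and $\log(1/\e)\ge K^{m+3}$, the factor $(R+1)4^{K'R}$ is $\e^{-o(b)}$.

By the choice of $\eta$, each $J_a$ has a good point $x_a$ outside the exceptional sets of $\chi_{a,1},\dots,\chi_{a,R}$. Then \eqref{eq:det} gives
\[
\Psi_a(x_a)\ge\Psi_{a-1}(x_a)+b/2.
\]
Since $\e(x_a)\le\e(x_{a+1})$, property (P) for the functions $\chi_{a,h}$ gives
\[
\Psi_a(x_{a+1})\ge\Psi_a(x_a)-1/4.
\]
Summing, we get $2K'R\ge\Psi_s(x_s)\ge sb/4$. This contradicts \eqref{eq:Rb} and the choice of $s$.\qed

\section{The Main Theorems}

\subsection{Choice of parameters}

Let $n_0=(k+1)(m+1)$, $\sigma=1/(2k+2)$ and $q=(\ell+1)(k+1)+2$. Then
\[
\gamma:=(m+3)(m+1)+q(m+1+\sigma)=\ell\big(n_0+\tfrac12\big)+O_{k,m}(1).
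\]
Fix $\ell$ so large that $\gamma<\ell(n_0+1)$. Let $K$ be the least integer exceeding $D$, $T$ and a large constant depending on $\cF$. Then $X$ is tame, and $\NO$ means $\poly_\cF(D,T)$.

\subsection{Proof of Theorem~\ref{thm:hyp}}

Let $\cP$ be the set of polynomials of degree at most $N$ in the chosen coordinates, with integer coefficients in $[0,e^N]$. Then $\cP-\cP\subseteq\cD$ and $\log\#\cP\ge N^{n_0+1}/n_0!$.

Let $S\subseteq X(k,T)$ be finite and non-empty. Starting from the constant $\Lambda_0=K^{m+3}$, we define functions $\lambda_i$ and $\Lambda_i$ on $S$. Let $\lambda_i(x)$ be the least element of $\Sigma_x$ that is at least $\Lambda_{i-1}(x)$, or $\Lambda_{i-1}(x)$ if there is none. Let $\Lambda_i=K\lambda_i$. By Proposition~\ref{prop:gap},
\begin{equation}\label{eq:beyond}
\Lambda_q(x)>\max\Sigma_x\qquad(x\in S).
\end{equation}

For $\cQ'\subseteq\cQ\subseteq\cP$, either $\osc_{\cQ'}(x)=0$ or $\log(\osc_\cQ(x)/\osc_{\cQ'}(x))\in\Sigma_x$. So any bound for the cost of $e^{-\Lambda_{i-1}}$ is also a bound for the cost of $e^{-\lambda_i}$. Applying the first part of Proposition~\ref{prop:double} once and the second part $q$ times, we find that $e^{-\Lambda_q}$ has cost at most
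\[
3K^\gamma<\log\#\cP.
\]
Hence there is a set $\cQ'\subseteq\cP$ with at least two elements such that $\osc_{\cQ'}\le e^{-\Lambda_q}\osc_\cP$ on a large subset of $S$. By \eqref{eq:beyond}, $\osc_{\cQ'}$ vanishes there. We have shown that \emph{some non-zero element of $\cP-\cP$ vanishes on a large subset of $S$}.

Call two points of $X(k,T)$ equivalent if the same elements of $\cD$ vanish at both. A class is determined by the span of these elements, so there are at most $(\#\cD)^{L_0}=\exp(\NO)$ classes. Let $S$ be a set of representatives. Apply the statement just proved, remove the zeros of the resulting polynomial from $S$, and repeat. After $\NO$ steps nothing is left. The product of the polynomials used vanishes on $X(k,T)$, and its degree and log-height are $\NO$.\qed

\subsection{Completing the proofs}

The remaining steps follow the pattern of \cite{PW,BNZ}.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
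We use induction on $m=\dim X$. A set of dimension zero has $\poly_\cF(D)$ points, and we keep those in $X(k,T)$.

Let $m\ge1$. If $n<n_0$, put $W=\C^n$. Otherwise let $W$ be the common zero set of the polynomials given by Theorem~\ref{thm:hyp} for all choices of $n_0$ coordinates. In both cases $W$ is defined over $\Q$, contains $X(k,T)$, and has dimension $<n_0$. Stratify $X\cap W$ into $\poly_\cF(D,T)$ connected $C^1$ manifolds \cite[\S2]{BNZ}. Keep those of dimension $m$, and apply the induction hypothesis to the others.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $Y$ be one of the manifolds of Theorem~\ref{thm:blocks}, of dimension $j\ge1$. Let $W\supseteq Y$ be a variety with $\dim W<(k+1)(j+1)$, and let $x\in Y$. A generic real affine subspace of codimension $j-1$ through $x$ meets $Y$ in a curve through $x$. Its complexification meets $W$ in dimension at most $k(j+1)+1$. Hence $Y\subseteq X^{\alg(k(m+1))}$, and only the blocks of dimension zero contribute to the count.
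\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
By Wilkie's theorem \cite{Wil}, $X$ is the projection of a quantifier-free set. Intersect that set with growing boxes, as in \cite{BNZ}. This writes $X$ as an increasing union of restricted sub-Pfaffian sets $X_M$ whose format and degree do not depend on $M$.

A point of $X_M$ that lies in $X^{\trans(k(m+1))}$ also lies in $X_M^{\trans(k(m+1))}$. This gives Theorem~\ref{thm:count} for $X$. For Theorem~\ref{thm:hyp} there are only finitely many candidates for $P$, so one of them serves for arbitrarily large $M$.
\end{proof}

\section{Appendix: Auxiliary Results on Definable Functions}

\begin{Lem}\label{lem:pfaff}
The structure $\R_{\mathrm{rPfaff}}$ is \#o-minimal with sharp cell decomposition and sharp chains.
\end{Lem}

\begin{proof}
The first two properties are proved in \cite{BV}. The third comes from the argument used for sharp derivatives in \cite[\S3]{BNZ}.

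As recalled there, the graph of $f:U\to\R$ is a union of $\poly_\cF(D)$ projections, with finite fibres, of components of semi-Pfaffian sets in $O_\cF(1)$ variables $(x,y)$. Here $y_1=f(x)$. By \cite{GV} these sets split into $\poly_\cF(D)$ smooth strata. Each stratum is locally defined by a fixed tuple $\Phi$ of Pfaffian functions of degree $\poly_\cF(D)$ with independent differentials.

Choose a definable lift $x\mapsto(x,y(x))$ of the graph. Decompose $U$ so that, on each open cell, the lift is $C^1$ and lies in one stratum. That stratum has dimension $\dim U$, so $J=\det(\partial\Phi/\partial y)$ does not vanish along the lift, and
\[
\partial y/\partial x=-(\partial\Phi/\partial y)^{-1}\,\partial\Phi/\partial x.
\]
The functions $x$, $y$, $1/J$ and the underlying Pfaffian chain, all taken along the lift, form the required chain.
\end{proof}

\begin{Lem}\label{lem:integral}
Let $J$ be an interval and let $1/\kappa=\NO$ be a positive integer. Let $G_l(z,v)$ be $\NO$ tame $C^1$ functions on $J\times(0,1)^d$ with $|G_l|\le A$ and $|\partial_{v_p}G_l|\le Av_p^{\kappa-1}$. Then
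\[
\int_J\sup_{l,v}|\partial_zG_l|\,dz\le\NO A.
\]
\end{Lem}

\begin{proof}
Let $M(z)$ be the supremum, and let $c>0$. Choose tame functions $l(z)$ and $v(z)$ at which $|\partial_zG_l|\ge\frac12\min(M,c)$. Split $J$ into $\NO$ intervals on which $l$ is constant and the functions $v_p(z)$ and $G_l(z,v(z))$ are $C^1$ and monotone. On each of them
\[
\tfrac12\min(M,c)\le\Big|\frac d{dz}G_l(z,v(z))\Big|+\frac A\kappa\sum_p\Big|\frac d{dz}v_p(z)^\kappa\Big|.
\]
The right side has integral at most $2A+dA/\kappa$. Sum over the intervals and let $c\to\infty$.
\end{proof}

\begin{Lem}\label{lem:centres}
Let $\beta=\NO$ be a positive integer. Let $Y$ be a tame set of triples $(w,\theta,y)$ with $0<\theta<1$ and $y\in[-1,1]$, whose fibres $Y_{w,\theta}$ have measure at most $\theta^{1/\beta}$. There is a tame set $\Theta$ of pairs $(w,z)$, with finite fibres $\Theta_w$, which has the following property. If $y\in Y_{w,\theta}$ for a set of $\theta\in[\e,2\e]$ of measure at least $\e/m$, then
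\[
\operatorname{dist}(y,\Theta_w)\le\NO\e^{1/\beta}.
\]
\end{Lem}

\begin{proof}
Split $Y$ into $\NO$ cylindrical cells, with $y$ as last coordinate. On each cell $|y-g(w,\theta)|\le\theta^{1/\beta}$, where $g$ is the lower boundary of the cell.

Let $(w,y,\e)$ be as in the statement. There is an interval in $[\e,2\e]$ of length at least $\e/B$, with $B=\NO$, on which $(w,\theta,y)$ stays in one cell and $g(w,\cdot)$ is $C^1$. By the mean value theorem, some $\theta_0$ in this interval satisfies
\begin{equation}\label{eq:slow}
|\partial_\theta g|<10B\,\theta^{1/\beta-1}.
\end{equation}

For each cell and each $w$, consider the maximal open intervals on which $g(w,\cdot)$ is $C^1$ and satisfies \eqref{eq:slow}. Let $\Theta_w$ consist of the limits of $g(w,\cdot)$ at their left endpoints. This defines a tame set with finite fibres. Integrating \eqref{eq:slow} shows that $g(w,\theta_0)$ is within $10B\beta\,\theta_0^{1/\beta}$ of $\Theta_w$, and $y$ is within $\theta_0^{1/\beta}$ of $g(w,\theta_0)$.
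\end{proof}

\end{document}
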